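\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Heat equations with a first order coupling]{Null controllability of two heat equations with an arbitrary first order coupling, on generic domains of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two heat equations on a bounded domain of $\R^N$, coupled in cascade by a space-dependent operator of order one and controlled by one localized force. For every $N\ge2$ we construct an open dense class of smooth domains on which the following holds for all couplings that are smooth and nonzero somewhere in the control region. The initial data that can be steered to zero do not depend on the time, and their codimension is bounded in terms of $N$ alone. Null and approximate controllability are equivalent. Both statements fail in a ball. The exceptional boundaries have the same order of degrees of freedom as hypersurfaces of revolution. The proof combines differential algebra with a spectral inequality for nonlinear differential expressions.
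\end{abstract}
\subjclass[2020]{93B05, 93B07, 35K40, 12H05}
\keywords{Controllability, parabolic systems, spectral inequality, differential algebra}
\maketitle

\section{Introduction and main results}

Let $N\ge2$ and $T>0$. Let $\Omega\subset\R^N$ be a bounded connected open set of class $C^\infty$, and let $\omega\subset\Omega$ be open and nonempty. This paper deals with the system
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
\partial_ty_1-\Delta y_1=\mathbf 1_\omega v&\text{in }\Omega\times(0,T),\\
\partial_ty_2-\Delta y_2+p(x)\cdot\nabla y_1+q(x)y_1=0&\text{in }\Omega\times(0,T),\\
y_1=y_2=0&\text{on }\partial\Omega\times(0,T),\\
y(\cdot,0)=y^0&\text{in }\Omega,
\end{array}\right.
\end{equation}
where $p\in W^{1,\infty}(\Omega)^N$, $q\in L^\infty(\Omega)$, and all data are real. Each $y^0\in L^2(\Omega)^2$ and $v\in L^2(\Omega\times(0,T))$ determine one solution in $C([0,T];L^2(\Omega)^2)\cap L^2(0,T;H^1_0(\Omega)^2)$. The system is called
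\begin{itemize}
\item \emph{null controllable} at time $T$ if every $y^0$ can be steered to $y(T)=0$;
\item \emph{approximately controllable} at time $T$ if, for every $y^0$, the attainable states $y(T)$ are dense in $L^2(\Omega)^2$.
\end{itemize}
Put $Xu:=-\Div(pu)+qu$. After reversing time, the adjoint system reads
\begin{equation}\label{adj}
\partial_t\theta_1-\Delta\theta_1+X\theta_2=0,\qquad \partial_t\theta_2-\Delta\theta_2=0,\qquad \theta|_{\partial\Omega}=0,\qquad\theta(0)=\theta^0 .
\end{equation}
Its unobservable space is
\[
\cN:=\{\theta^0\in L^2(\Omega)^2:\ \theta_1=0\text{ in }\omega\times(0,\infty)\}.
\]

We consider couplings that are active in the control region. If $p=0$ and $\pm q\ge c>0$ on an open subset of $\omega$, null controllability holds at any time \cite{GT}. For couplings of order one in dimension $N\ge2$, several sufficient conditions are known. They cover couplings with a special structure \cite{Gue}, constant coefficients \cite{DL1}, and control regions that reach $\partial\Omega$ at a point where $p$ is transversal \cite{BCGT}. Duprez and Lissy \cite{DL2} give a local condition of algebraic solvability, which does not cover constant coefficients. They also give a counterexample involving a potential, and they leave open the search for a necessary and sufficient condition. Approximate controllability is characterized in \cite{Oli} when $p$ and $q$ are analytic.

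Duprez \cite{Dup} studied \eqref{sys} on an interval by the moment method and posed the higher dimensional case as an open problem. Dupouy \cite{Dpy} observed that \cite[Th.~1.1]{Dup} needs an additional spectral hypothesis: an active coupling can hide an eigenfunction. This happens on every domain. If $\varphi$ is a Dirichlet eigenfunction, $p=(\varphi,0,\dots,0)$ and $q=2\partial_1\varphi$, then $X\varphi=0$ and $(0,\varphi)\in\cN$.

Two questions therefore remain. How many modes can an active coupling hide? And can it nearly hide infinitely many, so that the system is approximately controllable but has a positive minimal time of null controllability, as occurs for inactive couplings \cite{ABGT}? We answer both questions for all domains outside a set of infinite codimension. Our only assumption on the coupling is
\begin{equation}\label{H}
p,q\text{ are }C^\infty\text{ and not both identically zero on some ball contained in }\omega .
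\end{equation}

The condition on $\Omega$ involves a single boundary point. Let $\nu$ be the outer normal. Near a point $y\in\partial\Omega$ with $\nu_N(y)\neq0$, the boundary is a graph $x_N=g(x')$. Its $k$-jet at $y$ is
\[
j^k_y\partial\Omega:=(\partial^\gamma g(y'))_{1\le|\gamma|\le k}.
\]
It belongs to a real vector space $\mathcal J_k$ of dimension $\binom{k+N-1}{N-1}-1\sim k^{N-1}/(N-1)!$.

\begin{theorem}\label{main}
For every $N\ge2$ there are constants $C_N,d_N$ and real algebraic sets $Y_k\subset\mathcal J_k$, $k\ge1$, defined over $\Q$, with
\begin{equation}\label{dimY}
\dim Y_k\le C_Nk^{N-2},
\end{equation}
that have the following property. Suppose that $\Omega$ is \emph{admissible}, meaning that $j^k_y\partial\Omega\notin Y_k$ for some $k$ and some $y\in\partial\Omega$ with $\nu_N(y)\ne0$. Then, for every $\omega$, all $p,q$ satisfying \eqref{H}, and every $T>0$:
\begin{enumerate}
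\item $\dim\cN\le d_N$.
\item A datum $y^0$ can be steered to zero at time $T$ if and only if $y^0\perp\cN$.
\item System \eqref{sys} is null controllable at time $T$ if and only if it is approximately controllable at time $T$, and if and only if, for every $\mu\in\R$, the problem
\begin{equation}\label{FH}
-\Delta\theta_1+X\theta_2=\mu\theta_1,\qquad-\Delta\theta_2=\mu\theta_2,\qquad\theta|_{\partial\Omega}=0,\qquad\theta_1|_\omega=0
\end{equation}
has only the zero solution.
\end{enumerate}
\end{theorem}

Three comments place this result with respect to the earlier ones.
\begin{enumerate}
\item No structure, analyticity or genericity is required of the coupling, and $\omega$ is arbitrary. One class of domains serves for all of them.
\item By \eqref{dimY}, the codimension of $Y_k$ tends to infinity. Since $Y_k$ is closed, admissible domains are open and dense in the $C^\infty$ topology. Any domain becomes admissible after an arbitrarily small deformation near one boundary point.
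\item We do not compute $Y_k$ or $d_N$. Explicit examples are nevertheless available: $\Omega$ is admissible as soon as the numbers $\partial^\gamma g(y')$, $|\gamma|\ge1$, are algebraically independent over $\Q$. By the Lindemann--Weierstrass theorem, one can take $\partial^\gamma g(y')=e^{-\sqrt{n_\gamma}}$ with distinct primes $n_\gamma$.
\end{enumerate}

The integrals $I_k(p,q)$ of \cite{Dup} now give a criterion in every dimension, and no lower bound on them is needed.

\begin{corollary}\label{cor}
Let $\Omega$ be admissible and assume \eqref{H}. If $\int_\Omega(q-\frac12\Div p)\varphi^2\neq0$ for every Dirichlet eigenfunction $\varphi$, then System \eqref{sys} is null controllable at any time. This is the case when $q-\frac12\Div p$ does not change sign and is not zero almost everywhere.
\end{corollary}

A hypothesis on the domain cannot be avoided, and the size of our exceptional set has the right order.

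\begin{theorem}\label{neg}
Let $N\ge2$.
\begin{enumerate}
\item If $\Omega$ is invariant under a one-parameter group of rotations, then for every $\omega$ there is a coupling satisfying \eqref{H} with $\dim\cN=\infty$.
\item If $N\ge3$, any algebraic sets $Y_k$ with the property of Theorem \ref{main} satisfy $\dim Y_k\ge\binom{k+N-2}{N-2}-1$. Thus the exponent in \eqref{dimY} is optimal.
\item In the unit ball there are $\omega,p,q$ satisfying \eqref{H} for which System \eqref{sys} is approximately controllable, but is not null controllable at any time.
\end{enumerate}
\end{theorem}

Here is the idea of the proof of Theorem \ref{main}. Observing $\theta_1$ gives access to all the functions $X\Delta^j\theta_2$ in $\omega$. This information does not propagate as it stands, because $X$ is not analytic. We eliminate the coefficients of $X$ from the equations $X\Delta^ju=0$. Up to finitely many modes, this yields a nonlinear equation $Q(x,u)=0$ with polynomial coefficients, which does propagate. At the boundary it forces an algebraic relation on the jets of $\partial\Omega$.

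Section \ref{s:prel} collects classical tools. Section \ref{s:spec} proves the quantitative propagation, and Section \ref{s:alg} carries out the elimination. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{s:main}, and Theorem \ref{neg} in Section \ref{s:neg}. Section \ref{s:open} lists some open questions.

\section{Preliminary results}\label{s:prel}

\subsection{Spectral and Carleman estimates}

Let $A=-\Delta$ with Dirichlet condition, and let $E_\lambda$ be the span of its eigenfunctions with eigenvalue at most $\lambda$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ or $L^2(\Omega)^2$. By elliptic regularity, $\|u\|_{C^k(\overline\Omega)}\le\lambda^{C_k}\|u\|$ for $u\in E_\lambda$ and large $\lambda$.

For every nonempty open set $\mathcal O\subset\Omega$, the spectral inequality \cite{LR,JL} states that
\begin{equation}\label{LRi}
\|u\|\le Ce^{C\sqrt\lambda}\|u\|_{L^2(\mathcal O)},\qquad u\in E_\lambda .
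\end{equation}
The scalar heat equation is observable \cite{LR,FI}: for each $t>0$,
\begin{equation}\label{scal}
\|e^{-tA}u\|^2\le C_t\int_0^t\|e^{-sA}u\|^2_{L^2(\omega)}\,ds,\qquad u\in L^2(\Omega).
\end{equation}

We also use the elliptic Carleman estimate with boundary term (see \cite{FI,LLR}). Let $\psi\in C^\infty(\overline\Omega)$ have no critical point, and let $\Phi=e^{\beta\psi}+\mathrm{const}$ with $\beta$ large. For large $\tau$ and all $u\in C^\infty(\overline\Omega)$ vanishing on $\partial\Omega$,
\begin{equation}\label{carl}
\tau^3\|e^{\tau\Phi}u\|^2\le C\|e^{\tau\Phi}\Delta u\|^2+C\tau\|e^{\tau\Phi}\partial_\nu u\|^2_{L^2(\partial\Omega)} .
\end{equation}

\subsection{Duality}\label{s:dual}

The operator $X$ is bounded from $H^1_0(\Omega)$ to $L^2(\Omega)$, so \eqref{adj} defines an analytic semigroup. Put
\[
O_T(\theta):=\|\theta_1\|_{L^2(\omega\times(0,T))}.
\]
By analyticity in time, $O_T(\theta)=0$ if and only if $\theta^0\in\cN$. The usual duality argument \cite[Ch.~2]{Cor} shows that approximate controllability is equivalent to $\cN=\{0\}$. It also shows that $y^0$ can be steered to zero at time $T$ if and only if there is $C$ such that
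\begin{equation}\label{dual}
|\langle y^0,\theta(T)\rangle|\le C\,O_T(\theta)\quad\text{for all solutions of \eqref{adj}}.
\end{equation}

\section{A spectral inequality for differential polynomials}\label{s:spec}

Let $Q(x,u)$ be a real polynomial in $x$ and in finitely many derivatives $\partial^\alpha u(x)$, homogeneous of degree $m\ge1$ in $u$. We say that $Q$ \emph{detects the boundary} if there are $c>0$ and a nonempty relatively open set $\Gamma\subset\partial\Omega$ such that
\begin{equation}\label{detect}
|Q(y,u)|\ge c|\partial_\nu u(y)|^m
\end{equation}
for all $y\in\Gamma$ and all $u\in C^\infty(\overline\Omega)$ vanishing on $\partial\Omega$. From now on we write
\[
\sigma:=\lambda^{5/6},\qquad u_j:=(A/2\lambda)^ju\quad\text{for }u\in E_\lambda .
\]

\begin{proposition}\label{p:nonlin}
Suppose that $Q$ detects the boundary, and let $B\Subset\Omega$ be a ball. For all large $\lambda$,
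\[
\max_{0\le j\le\sigma}\ \sup_{x\in B}|Q(x,u_j)|\ge e^{-\sigma}\|u\|^m,\qquad u\in E_\lambda .
\]
\end{proposition}

The boundary is not analytic, so exponential smallness cannot be carried all the way to it. We carry it to within a small fraction of a wavelength, and then use Taylor's formula.

\begin{proof}
Let $\|u\|=1$ and suppose that the inequality fails. All constants below are independent of $u$ and $\lambda$. Note that $\|u_j\|\le2^{-j}$ and $|\partial_\nu u_j|\le\lambda^C2^{-j}$.

\smallskip
\textbf{Step 1: choice of a boundary point.}
Fix $y_0\in\Gamma$, and a point $x_0\notin\overline\Omega$ whose only nearest point in $\overline\Omega$ is $y_0$. We use \eqref{carl} with
\[
\Phi(x)=e^{-\beta|x-x_0|^2}-e^{-\beta|y_0-x_0|^2}.
\]
Then $\Phi\le0$ on $\overline\Omega$, with equality only at $y_0$. Fix $\delta>0$ such that $\{\Phi\ge-3\delta\}\cap\partial\Omega\subset\Gamma$.

Let $\tau=C_0\lambda^{2/3}$. We have $\Delta u_j=-2\lambda u_{j+1}$. If $C_0$ is large, summing \eqref{carl} over $j$ and absorbing the interior terms gives
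\begin{equation}\label{sumcarl}
\sum_{j\ge0}\|e^{\tau\Phi}u_j\|^2\le\sum_{j\ge0}\|e^{\tau\Phi}\partial_\nu u_j\|^2_{L^2(\partial\Omega)}\le C\sigma H^2+\lambda^C4^{-\sigma},
\end{equation}
where $H:=\max_{j\ge0}\max_{\partial\Omega}e^{\tau\Phi}|\partial_\nu u_j|$. By \eqref{LRi} on $\Omega\cap\{\Phi>-\delta\}$, the left side is at least $e^{-2\delta\tau-C\sqrt\lambda}$. Since $\sqrt\lambda\ll\tau\ll\sigma$, we get $H\ge e^{-2\delta\tau}$. The right side of \eqref{sumcarl} is therefore at most $\lambda^CH^2$. Moreover, $H$ is attained at an index $j\le\sigma$ and at a point $y$ with $\Phi(y)\ge-3\delta$, so that $y\in\Gamma$.

Set $w:=u_j/\partial_\nu u_j(y)$. Since $|\partial_\nu u_j(y)|\ge H$, we obtain
\begin{equation}\label{norm}
|Q(y,w)|\ge c,\qquad\sup_B|Q(\cdot,w)|\le e^{-\sigma/2},\qquad\|e^{\tau(\Phi-\Phi(y))}A^iw\|\le(2\lambda)^i\lambda^C\quad(i\ge0).
\end{equation}

\smallskip
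\textbf{Step 2: local bounds.}
The function $U(x,s):=\sum_is^{2i}A^iw(x)/(2i)!$ is harmonic in $\Omega\times\R$ and vanishes on $\partial\Omega\times\R$. By \eqref{norm},
\[
\|e^{\tau(\Phi-\Phi(y))}U(\cdot,s)\|\le\lambda^Ce^{\tau|s|}.
\]
Interior and boundary elliptic estimates on balls of radius comparable to $1/\tau$ give
\begin{equation}\label{ptw}
|\partial^\alpha U(x,s)|\le C_\alpha\tau^{|\alpha|}\lambda^{C}e^{C\tau(|x-y|+|s|)}\quad\text{on }\overline\Omega\times\R,
\end{equation}
where $C$ does not depend on $\alpha$.

Let $n=-\nu(y)$, and let $\rho_0$ be a uniform interior ball radius for $\Omega$. Define
\[
G(z):=Q(y+zn,w),\qquad0\le z\le\rho_0 .
\]
We claim that, for $\rho\le\rho_0$, $G$ extends holomorphically to the disc $D_\rho=\{z\in\mathbb C:|z-\rho|<\rho\}$, and that
\begin{equation}\label{disc}
|G|\le\lambda^Ce^{C\tau\rho}\quad\text{in }D_\rho .
\end{equation}
Indeed, let $h$ be harmonic in the unit ball of $\R^{N+1}$ and smooth on its closure. Its expansion $h=\sum h_l$ in homogeneous harmonic polynomials satisfies $\sum_l\sup_{\mathbb S^N}|h_l|\le C\|h\|_{C^{2N+2}}$. For a unit vector $e$, the series $h(\zeta e)=\sum\zeta^lh_l(e)$ therefore obeys the same bound for complex $|\zeta|\le1$. Apply this to the derivatives of $U$ on the ball with centre $(y+\rho n,0)$ and radius $\rho$. With \eqref{ptw}, this proves the claim.

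\smallskip
\textbf{Step 3: approaching the boundary.}
The harmonic function $U$ is bounded by $e^{C\tau}$ on $\Omega\times(-1,1)$. Hence $Q(\cdot,w)$ extends holomorphically, with a bound $e^{C\tau}$, to a fixed complex neighbourhood of any given connected compact subset of $\Omega$. The two-constants theorem and \eqref{norm} give $|Q(\cdot,w)|\le e^{-c\sigma}$ on the set $\{\operatorname{dist}(\cdot,\partial\Omega)\ge\rho_0/2\}$. Thus the estimate
\begin{equation}\label{ind}
|G|\le e^{-a_l\sigma\rho_l}\quad\text{on }[\rho_l/2,\rho_l],\qquad\rho_l:=\rho_0\lambda^{-l/12},
\end{equation}
holds for $l=0$, with a constant $a_0>0$.

Assume \eqref{ind} for some $l\le8$. By Hopf's lemma and scaling, the harmonic measure of the slit $[\rho/2,\rho]$ in $D_\rho$, seen from $z\in(0,\rho/2)$, is at least $cz/\rho$. With \eqref{disc} we find, for $z\in[\rho_{l+1}/2,\rho_{l+1}]$,
\[
\log|G(z)|\le C\log\lambda+C\tau\rho_l-\tfrac c2a_l\sigma\rho_{l+1}.
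\]
The last term dominates, because $\sigma\rho_{l+1}=\lambda^{3/4}\rho_l\ge\rho_0\lambda^{1/12}$. So \eqref{ind} holds for $l+1$. After nine steps,
\[
|G|\le\exp(-c\lambda^{1/12})\quad\text{on }[r/2,r],\qquad r:=\rho_0\lambda^{-3/4}.
\]

\smallskip
\textbf{Step 4: conclusion.}
We have $\tau r=O(\lambda^{-1/12})$. By \eqref{ptw}, $|G^{(l)}|\le C_l\tau^l\lambda^C$ on $[0,r]$, with $C$ independent of $l$. Compare $G$ with its Taylor polynomial of degree $l-1$ at $0$. Since all norms on polynomials of that degree are equivalent,
\[
|G(0)|\le C_l\Big(\sup_{[r/2,r]}|G|+(\tau r)^l\lambda^C\Big).
\]
For a fixed $l>12C$, the right side tends to $0$ as $\lambda\to\infty$. This contradicts $|G(0)|=|Q(y,w)|\ge c$.
\end{proof}

\section{Elimination of the coupling coefficients}\label{s:alg}

Let $B$ be a ball on whose closure $X$ has smooth coefficients. Let $\I$ be the set of finite sums $\sum_jC_jX\Delta^j$, where the $C_j$ are differential operators with coefficients in $C^\infty(\overline B)$. It is a left ideal, and $\I\Delta\subset\I$. We write $\equiv$ for congruence modulo $\I$.

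The method of algebraic solvability \cite{Gro,CL,DL2} corresponds to the case $1\in\I$. The next proposition applies without that assumption.

\begin{proposition}\label{p:alg}
There are algebraic sets $Y_k\subset\mathcal J_k$, defined over $\Q$ and satisfying \eqref{dimY}, and an integer $d_N$, with the following property. If $\Omega$ is admissible and \eqref{H} holds, there exist a ball $B\Subset\omega$, a column $Z=(Z_1,\dots,Z_d)^\top$ of differential operators on $\overline B$ with $0\le d\le d_N$, a monic real polynomial $f$, and a polynomial $Q$ of degree $m$ in $u$ that detects the boundary, such that:
\begin{enumerate}
\item For some smooth matrices $\Gamma_1,\dots,\Gamma_N,\Theta$,
\begin{equation}\label{conn}
\partial_iZ\equiv\Gamma_iZ,\qquad Z\Delta\equiv\Theta Z,\qquad Zf(\Delta)\equiv0 .
\end{equation}
\item On $B$, for every smooth $u$, there is a finite decomposition
\begin{equation}\label{dec}
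Q(x,u)=\sum_l(L_lu)\,S_l(x,u).
\end{equation}
Each operator $L_l$ is congruent to a combination of $Z_1,\dots,Z_d$ with smooth coefficients. Each $S_l$ is a homogeneous polynomial of degree $m-1$ in the derivatives of $u$, with coefficients in $C^\infty(\overline B)$. Neither depends on $u$ otherwise.
\end{enumerate}
\end{proposition}

\subsection{Ideals that are stable under the Laplacian}

Let $\F$ be a field of characteristic zero with $N$ commuting derivations. Let $\D=\F[\partial_1,\dots,\partial_N]$ be its ring of differential operators, and $\D_k$ the space of operators of order at most $k$. The ring $\D$ is Noetherian, and $\gr\D=\F[\xi]$.

Let $J\subset\D$ be a left ideal. Fix a monomial order that refines the degree, and let $\mathcal B$ be the set of multi-indices that are not leading exponents of elements of $J$. The classes $[\partial^\beta]$, $\beta\in\mathcal B$, form an $\F$-basis of $\D/J$. So there are unique $c_{\alpha\beta}\in\F$ with
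\begin{equation}\label{Pa}
P_\alpha:=\partial^\alpha-\sum_{\beta\in\mathcal B,\ |\beta|\le|\alpha|}c_{\alpha\beta}\partial^\beta\in J .
\end{equation}

The following bound is the heart of the argument. Its proof uses Johnson's method \cite{Joh} of measuring differential field extensions by K\"ahler differentials.

\begin{lemma}\label{l:trdeg}
Let $N\ge3$. Assume that $J\Delta\subset J$, and that $M:=\D/J$ has no nonzero submodule of finite dimension over $\F$. Then
\[
\operatorname{tr.deg}_\Q\Q(c_{\alpha\beta}:|\alpha|\le k)=O(k^{N-2}).
\]
\end{lemma}

\begin{proof}
Right multiplication by $\Delta$ induces a $\D$-linear map $\Lambda:M\to M$.

\smallskip
\textbf{Step 1: a filtration of $M$.}
Let $F_k$ be the image of $\D_k$ in $M$. For $k\in\mathbb Z$ put
\[
M_k:=\{v\in M:\ \D_lv\subset F_{k+l}\text{ for some }l\ge0\}.
\]
If the inclusion holds for $l$, it holds for all larger $l$. So $M_k$ is an $\F$-subspace containing $F_k$, and $\D_1M_k\subset M_{k+1}$.

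In $\bigoplus F_k/F_{k-1}$, the elements killed by a power of the ideal $(\xi)$ form a finite dimensional space. Hence $M_k=F_k$ for large $k$, and every $M_k$ is finite dimensional. The intersection $\bigcap_kM_k$ is a finite dimensional submodule, so it is zero. Thus there is $k_0$ such that $M_k=0$ for $k<-k_0$, and $\gr M:=\bigoplus M_k/M_{k-1}$ is a finitely generated $\F[\xi]$-module.

If $v\in M_k$ and $\partial_iv\in M_k$ for all $i$, then $v\in M_{k-1}$ by definition. Therefore
\begin{equation}\label{socle}
\text{no nonzero element of }\gr M\text{ is killed by all of }\xi_1,\dots,\xi_N .
\end{equation}
Finally, $(\Lambda-\Delta)F_k\subset F_{k+1}$, because the commutator $[P,\Delta]$ has order at most $k+1$ for $P\in\D_k$. Since $\Lambda-\Delta$ commutes with every $\partial^\alpha$, it follows that $(\Lambda-\Delta)M_k\subset M_{k+1}$. So $\Lambda$ acts on $\gr M$ as multiplication by $\xi\cdot\xi$.

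\smallskip
\textbf{Step 2: linearization.}
Let $\mathcal W$ be the $\F$-space of K\"ahler differentials of $\F$ over $\Q$. It is a $\D$-module under $\partial_i(a\,db)=(\partial_ia)\,db+a\,d(\partial_ib)$. The transcendence degree of a family of elements of $\F$ equals the dimension of the span of their differentials.

Let $\partial_i$ act on $\mathcal W\otimes_\F M$ by the Leibniz rule, and define
\[
h:J\to\mathcal W\otimes_\F M,\qquad h\Big(\sum a_\alpha\partial^\alpha\Big):=\sum da_\alpha\otimes[\partial^\alpha].
\]
For $P\in J$ we have $h(aP)=a\,h(P)+da\otimes[P]=a\,h(P)$. Also $h(\partial_iP)=\partial_ih(P)$ and $h(P\Delta)=(1\otimes\Lambda)h(P)$. Thus $h$ is $\D$-linear, and
\begin{equation}\label{comm}
(\Delta-1\otimes\Lambda)h(P)=h([\Delta,P]).
\end{equation}

Choose $R_1,\dots,R_s\in J$, of orders $k_1,\dots,k_s$, whose symbols generate $\gr J$. Then $J\cap\D_k=\sum_i\D_{k-k_i}R_i$. Choose a basis $(e_\mu)$ of $M$ that lifts a homogeneous basis of $\gr M$, with degrees $n_\mu$. Write $h(R_i)=\sum_\mu w_{i\mu}\otimes e_\mu$, where the sums are finite. Put
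\[
W_n:=\sum_{i,\mu}\D_{n-k_i+n_\mu}w_{i\mu},\qquad W:=\bigcup_nW_n,\qquad \mathcal T_k:=\sum_nW_n\otimes M_{k-n}.
\]
The module $\gr W$ is generated by the classes $\bar w_{i\mu}$, taken in degree $k_i-n_\mu$, over a second copy $\F[\eta]$ of $\gr\D$. Since $h(R_i)\in\mathcal T_{k_i}$ and $\D_1\mathcal T_k\subset\mathcal T_{k+1}$, we have
\begin{equation}\label{hfilt}
h(J\cap\D_k)\subset\mathcal T_k\subset W_{k+k_0}\otimes M .
\end{equation}
Now $h(P_\alpha)=-\sum_\beta dc_{\alpha\beta}\otimes[\partial^\beta]$, and the $[\partial^\beta]$ are independent. So $dc_{\alpha\beta}\in W_{k+k_0}$ for $|\alpha|\le k$. It remains to show that $\dim_\F W_n=O(n^{N-2})$.

\smallskip
\textbf{Step 3: the support of $\gr W$.}
By \eqref{comm} and \eqref{hfilt}, $(\Delta-1\otimes\Lambda)h(R_i)$ lies in $\mathcal T_{k_i+1}$. Its class in degree $k_i+2$ therefore vanishes. On $\gr W\otimes\gr M$, the operator $\Delta$ acts as $(\eta+\xi)\cdot(\eta+\xi)$, while $1\otimes\Lambda$ acts as $\xi\cdot\xi$. Hence
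\begin{equation}\label{key}
(\eta\cdot\eta+2\eta\cdot\xi)\sum_\mu\bar w_{i\mu}\otimes\bar e_\mu=0,\qquad i=1,\dots,s.
\end{equation}

Extend scalars to an algebraic closure $\overline\F$, and take the fibre of $\gr W$ at a point $\eta\in\overline\F^N$. If $\eta\cdot\eta+2\eta\cdot\xi$ is injective on $\overline\F\otimes\gr M$, then \eqref{key} shows that all the $\bar w_{i\mu}$ vanish in this fibre. In that case $\eta$ is not in the support of $\gr W$.

Injectivity holds when $\eta\cdot\eta\neq0$, as one sees on the component of lowest degree. When $\eta\cdot\eta=0$, it holds unless $\eta\cdot\xi$ lies in one of the finitely many associated primes of $\overline\F\otimes\gr M$. By \eqref{socle}, none of these primes contains all linear forms. So the support of $\gr W$ lies in the intersection of the quadric $\{\eta\cdot\eta=0\}$ with finitely many proper linear subspaces. For $N\ge3$ this quadric is irreducible and is not contained in a hyperplane. The support thus has dimension at most $N-2$, and the Hilbert--Serre theorem gives $\dim_\F W_n=O(n^{N-2})$.
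\end{proof}

\subsection{A finite list of cases}\label{s:list}

Let $\mathcal R=\Q\{a_0,\dots,a_N\}$ be the ring of differential polynomials in $N+1$ unknown functions of $N$ variables. Let $\mathfrak p$ be a prime differential ideal that does not contain all the $a_i$. We work over the fraction field $\F$ of $\mathcal R/\mathfrak p$, with
\[
X=a_0+\sum_{i=1}^Na_i\partial_i\neq0,\qquad I=\sum_{j\ge0}\D X\Delta^j .
\]
We say that $\mathfrak p$ has \emph{type I} if $X$ has order one and $X\Delta\in\D X$. Otherwise it has \emph{type II}.

Suppose that $\mathfrak p$ has type II. Then
\begin{equation}\label{hilb}
\dim_\F\D_k/(I\cap\D_k)=O(k^{N-2}).
\end{equation}
Indeed, if $X$ has order zero then $I=\D$. Otherwise, say $a_1\ne0$. Dividing $X\Delta$ by $X$ leaves a nonzero remainder in $I$ that does not involve $\partial_1$. Its symbol is coprime to that of $X$, which gives \eqref{hilb}.

Let $J/I$ be the largest finite dimensional submodule of $\D/I$, and let $Z_1,\dots,Z_d\in J$ lift a basis of it. The module $\D/J$ has no nonzero finite dimensional submodule. Right multiplication by $\Delta$ is an endomorphism of $\D/I$, so it preserves $J/I$. This gives $J\Delta\subset J$, as well as the first two relations of \eqref{conn} modulo $I$.

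Computing $\partial_iZ\Delta$ in two ways gives $\partial_i\Theta=\Gamma_i\Theta-\Theta\Gamma_i$. The traces of the powers of $\Theta$ are thus constants of $\F$, and so are the coefficients of its characteristic polynomial $f$. By the Cayley--Hamilton theorem, $Zf(\Delta)\equiv f(\Theta)Z=0$. This is the third relation of \eqref{conn}.

We now turn to level sets. Where $\partial_Nu\ne0$, the level set of a function $u$ through a point is a graph over $x'$. By implicit differentiation, its jet is given by universal expressions
\[
g_\gamma[u]\in\mathbb Z\big[(\partial^\alpha u)_{1\le|\alpha|\le|\gamma|},\,1/\partial_Nu\big],
\]
which are homogeneous of degree $0$ in $u$. For a polynomial $R$ on $\mathcal J_k$ with rational coefficients, put
\[
Q_R(u):=(\partial_Nu)^mR\big((g_\gamma[u])_{1\le|\gamma|\le k}\big),
\]
with $m$ so large that $Q_R$ is a polynomial divisible by $\partial_Nu$.

Let $t_\beta$, $\beta\in\mathcal B$, be indeterminates, and substitute $\sum_\beta c_{\alpha\beta}t_\beta$ for $\partial^\alpha u$. Let $\mathfrak a_k$ be the ideal of those $R$ for which $Q_R$ becomes $0$ in $\F[t]$. Let $Y_k(\mathfrak p)\subset\mathcal J_k$ be its real zero set.

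If $\partial_Nu$ becomes $0$, then $Y_k(\mathfrak p)$ is empty. This always happens for $N=2$, since \eqref{hilb} then gives $J=\D$. Otherwise $\mathfrak a_k$ is the ideal of relations between the substituted $g_\gamma$. These lie in the field generated by the $c_{\alpha\beta}$ and $t_\beta$ with $|\alpha|,|\beta|\le k$. By \eqref{hilb} there are $O(k^{N-2})$ such $t_\beta$, and Lemma \ref{l:trdeg} bounds the contribution of the $c_{\alpha\beta}$. Therefore
\begin{equation}\label{dimYp}
\dim Y_k(\mathfrak p)=O(k^{N-2}).
\end{equation}

To transfer these constructions to smooth functions, choose $s_{\mathfrak p}\in\mathcal R\setminus\mathfrak p$ such that the differential ring $\mathcal S=(\mathcal R/\mathfrak p)[1/s_{\mathfrak p}]$ contains the following finitely many elements of $\F$.
\begin{itemize}
\item In type I: the inverse of a nonzero $a_i$ with $i\ge1$, and the coefficients of the operator $L$ with $X\Delta=LX$.
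\item In type II: the coefficients of $Z$, $\Gamma_i$, $\Theta$ and $f$; those of the $P_\alpha$ with $\alpha$ minimal in the complement of $\mathcal B$ for the product order; those expressing these $P_\alpha$ in terms of $Z$ modulo $I$; and those of the sums $\sum C_jX\Delta^j$ that occur in these congruences and in \eqref{conn}.
\end{itemize}
In type II, the $P_\alpha$ just listed form a monic Gr\"obner basis of $J$, and division by them introduces no denominator. Hence all the $c_{\alpha\beta}$ lie in $\mathcal S$. By the first relation of \eqref{conn}, every $P_\alpha$ is then congruent over $\mathcal S$ to a combination of the $Z_i$.

\begin{lemma}\label{l:finite}
There is a finite set $\mathcal P$ of such ideals $\mathfrak p$, depending only on $N$, with the following property. Let $a=(a_0,\dots,a_N)$ be smooth functions without common zero on a nonempty open set. Then there are $\mathfrak p\in\mathcal P$ and a ball on which every element of $\mathfrak p$ vanishes at $a$ and $s_{\mathfrak p}(a)$ has no zero.
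\end{lemma}

\begin{proof}
Call a radical differential ideal $\mathfrak b\subset\mathcal R$ good if one finite set works for all tuples $a$ that satisfy the equations $\mathfrak b$. We must show that $(0)$ is good. By the Ritt--Raudenbush theorem \cite[Ch.~III]{Kol}, radical differential ideals satisfy the ascending chain condition. If one of them is not good, there is therefore a maximal such ideal $\mathfrak b$. It does not contain all the $a_i$, since otherwise no tuple would satisfy it.

Suppose that $bb'\in\mathfrak b$ with $b,b'\notin\mathfrak b$. For each tuple $a$ satisfying $\mathfrak b$, one of $b(a)$ and $b'(a)$ vanishes on a nonempty open set. The radical differential ideals generated by $\mathfrak b,b$ and by $\mathfrak b,b'$ are good by maximality. So $\mathfrak b$ is good, a contradiction.

Thus $\mathfrak b$ is prime. Either $s_{\mathfrak b}(a)$ has no zero on some ball, or $a$ satisfies the good ideal generated by $\mathfrak b$ and $s_{\mathfrak b}$. Again $\mathfrak b$ is good, a contradiction.
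\end{proof}

\subsection{Couplings of type I}

Recall that a Killing field of $\R^N$ has the form $K(x)=b+Sx$, with $S$ skew-symmetric. We identify it with the operator $K\cdot\nabla$.

\begin{lemma}\label{l:kill}
Let $X$ be a real smooth first order operator on a ball, with nonvanishing principal part. Assume that $X\Delta=LX$ for a differential operator $L$. Then, on a smaller ball, $X$ is a nonvanishing multiple of $K+\chi$, where $K$ is a nonzero Killing field and $\chi$ is a smooth function with $\nabla\chi\wedge K=0$.
\end{lemma}

\begin{proof}
Locally, the kernel of $X$ consists of the functions $w\,F\circ\pi$. Here $w>0$ is fixed, $F$ is arbitrary, and $\pi$ is a submersion to $\R^{N-1}$ whose fibres are the integral curves of $X$. By hypothesis,
\begin{equation}\label{basic}
w^{-1}\Delta(w\,F\circ\pi)\text{ is constant on the fibres, for every }F .
\end{equation}
In particular the functions $\nabla\pi_i\cdot\nabla\pi_j$ are constant on the fibres. So $\pi$ is a Riemannian submersion for a suitable metric on the base.

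Let $e$ be the unit field tangent to the fibres, and $\kappa=\nabla_ee$. Let $\mathsf a(\xi,\xi')=\nabla_\xi e\cdot\xi'$, which is a skew form on $e^\perp$. Call a form basic if it is pulled back from the base. By O'Neill's formula \cite{ON}, the base has sectional curvature $3\mathsf a(\xi,\xi')^2$ on orthonormal pairs. Hence $\mathsf a$ is basic.

\smallskip
\emph{Case 1: $\mathsf a\neq0$ on some ball.} This case is due to Gromoll and Grove \cite{GG}; we include a local proof. The horizontal lifts of a base geodesic are lines $x(s)+r\xi(s)$, where $x(s)$ runs along a fibre at unit speed. Put $\zeta=\nabla_\xi e$. The $s$-derivative of this family is $(1-r\kappa\cdot\xi)e+r\zeta$, and it is tangent to the fibres. So, at the point $x(s)+r\xi(s)$,
\[
|\mathsf a(\xi,\cdot)|=|\nabla_\xi e|=\frac{|\zeta|}{(1-r\kappa\cdot\xi)^2+r^2|\zeta|^2}.
\]
The left side does not depend on $s$. Hence $\kappa\cdot\xi$ does not depend on $s$ when $\zeta\ne0$, which holds for a dense set of $\xi$. Thus $\kappa^\flat$ is basic.

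Differentiating $de^\flat=e^\flat\wedge\kappa^\flat+2\mathsf a$ gives $e^\flat\wedge d\kappa^\flat=2\mathsf a\wedge\kappa^\flat+2\,d\mathsf a$. Contracting with $e$ yields $d\kappa^\flat=0$. Write $\kappa=-\nabla\log\phi$. The tensors $\nabla e$ and $e\otimes\kappa$ have the same symmetric part, so $K=\phi e$ is a Killing field.

\smallskip
\emph{Case 2: $\mathsf a=0$.} The fibres are then the orthogonal trajectories of a family of hyperplanes. Using a parallel normal frame along one fibre, we obtain coordinates $(s,z)\in\R\times\R^{N-1}$ in which $\pi=z$ and the metric is
\[
h^2ds^2+|dz|^2,\qquad h=1-k(s)\cdot z .
\]
The first order terms in \eqref{basic} show that $\nabla_z\log(w^2h)$ does not depend on $s$. After dividing $w$ by a function of $z$, we may assume that $w=w_0(s)h^{-1/2}$. Then
\[
\frac{\Delta w}{w}=\frac54\,\frac{(\partial_sh)^2}{h^4}+\frac{P}{h^3},\qquad
0=\partial_s\frac{\Delta w}w=-5\,\frac{(\partial_sh)^3}{h^5}+\frac{\widetilde P}{h^4},
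\]
where $P$ and $\widetilde P$ are polynomials in $z$. So $1-k\cdot z$ divides $(k'\cdot z)^3$, which forces $k'=0$ wherever $k\neq0$. Hence $k$ is constant, and $K=\partial_s$ is a Killing field.

\smallskip
In both cases $X$ is a multiple of $K+\chi$ for some function $\chi$. Since $K$ commutes with $\Delta$, we have $[\Delta,K+\chi]=2\nabla\chi\cdot\nabla+\Delta\chi$. By hypothesis this is a left multiple of $K+\chi$, so $\nabla\chi\wedge K=0$.
\end{proof}

\subsection{Proof of Proposition \ref{p:alg}}

We first bound the jets of graphs $x_N=g(x')$ that are tangent to a nonzero Killing field $K$. Tangency means $K_N=\sum_{i<N}K_i\partial_ig$. At a point where $K\ne0$, some $K_i$ with $i<N$ is nonzero. Differentiating the equation expresses the $k$-jet of $g$ rationally, over $\Q$, in terms of $K$, $\nabla K$ and the $O(k^{N-2})$ derivatives $\partial^\gamma g$ with $\gamma_i=0$ and $|\gamma|\le k$. Such points are dense in the graph, since the zeros of $K$ have codimension at least two. All these jets therefore lie in an algebraic set $Y_k^{\rm sym}$, defined over $\Q$, of dimension $O(k^{N-2})$.

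Define
\[
Y_k:=Y_k^{\rm sym}\cup\bigcup_{\mathfrak p\in\mathcal P\text{ of type II}}Y_k(\mathfrak p),
\]
and let $d_N$ be the largest of the corresponding integers $d$. Then \eqref{dimY} follows from \eqref{dimYp}.

Assume that $j^k_y\partial\Omega\notin Y_k$; this persists for nearby boundary points. By \eqref{H}, the coefficients of $X$ are smooth and have no common zero on some ball in $\omega$. Lemma \ref{l:finite} gives $\mathfrak p\in\mathcal P$, a ball $B\Subset\omega$ and a homomorphism of differential rings $\mathcal S\to C^\infty(\overline B)$. It carries every identity over $\mathcal S$ to an identity on $B$.

\smallskip
\emph{Type II.} The relations \eqref{conn} hold on $B$. The coefficients of $f$ have zero derivatives, so they become real constants. Choose $R\in\mathfrak a_k$ with $R(j^k_y\partial\Omega)\ne0$, and let $Q=Q_R$. We have
\[
\partial^\alpha u=\sum_\beta c_{\alpha\beta}\partial^\beta u+P_\alpha u,
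\]
and $Q$ vanishes identically when the terms $P_\alpha u$ are dropped. Expanding $Q$ gives \eqref{dec}, with the $L_l$ among the $P_\alpha$. If $u=0$ on $\partial\Omega$, then at boundary points $z$ near $y$,
\[
Q(z,u)=\nu_N(z)^m\,R(j^k_z\partial\Omega)\,(\partial_\nu u(z))^m .
\]
So $Q$ detects the boundary.

\smallskip
\emph{Type I.} Take $d=0$ and $f=1$. With $K$ and $\chi$ from Lemma \ref{l:kill}, and $B$ shrunk accordingly, put
\[
Q(x,u):=\big|\big(u\nabla(Ku)-(Ku)\nabla u\big)\wedge K\big|^2 .
\]
Since $\nabla\chi\wedge K=0$, this expression does not change on $B$ when $Ku$ is replaced by $(K+\chi)u$. This gives \eqref{dec}, with $L_l\in\I$. If $u=0$ on $\partial\Omega$, then on the boundary
\[
Q=(K\cdot\nu)^2|\nu\wedge K|^2(\partial_\nu u)^4.
\]
No open piece of $\partial\Omega$ near $y$ is tangent to a nonzero Killing field. In particular, $K\cdot\nu\ne0$ on some such piece. Suppose that $K$ were normal on all of it. The skew-symmetry of $\nabla K$ would make the second fundamental form vanish. The piece would then be flat, hence tangent to a constant field, which is excluded. So $(K\cdot\nu)|\nu\wedge K|\neq0$ somewhere, and $Q$ detects the boundary. \qed

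\section{Proof of Theorem \ref{main}}\label{s:main}

Let $B,Z,f,Q$ be given by Proposition \ref{p:alg}. Let $\Pi$ be the orthogonal projection onto the finite dimensional space $\ker f(-A)$.

\subsection{Observation up to finitely many modes}

\begin{lemma}\label{l:lin}
For large $\lambda$ and all $u\in E_\lambda$,
\[
\|u\|\le2\|\Pi u\|+e^{3\sigma}\max_{0\le j\le2\sigma}\lambda^{-j}\|XA^ju\|_{L^2(B)} .
\]
\end{lemma}

\begin{proof}
We may assume that $\|u\|=1$ and $\|\Pi u\|\le1/2$. Call the maximum $\varepsilon$, and put $w=f(\Delta)u$. Then $c\le\|w\|\le\lambda^C$.

By \eqref{conn}, each $L_lf(\Delta)$ lies in $\I$. So $L_lw_j=\sum_iC_{li}X\Delta^iu_j$, with a fixed finite family of operators $C_{li}$. For $j\le\sigma$, the function $X\Delta^iu_j$ is bounded by $\lambda^C\varepsilon$ in $L^2(B)$, and by a power of $\lambda$ in any fixed Sobolev norm. By interpolation and \eqref{dec},
\[
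\sup_B|Q(\cdot,w_j)|\le\lambda^C\varepsilon^{1/2},\qquad j\le\sigma .
\]
Proposition \ref{p:nonlin} gives $\lambda^C\varepsilon^{1/2}\ge ce^{-\sigma}$. Hence $\varepsilon\ge e^{-3\sigma}$.
\end{proof}

We pass to the parabolic problem by a telescoping argument in the spirit of \cite{LR,Mil}.

\begin{proposition}\label{p:obs}
For every $t>0$ there is $C_t$ such that all solutions of \eqref{adj} satisfy
\begin{equation}\label{relaxed}
\|\theta(t)\|\le C_t\big(O_t(\theta)+\|\Pi\theta_2^0\|\big).
\end{equation}
\end{proposition}

\begin{proof}
It suffices to consider small $t$. Write $O=O_t(\theta)$ and $H=\|\theta_2^0\|$.

\smallskip
\textbf{Step 1.}
The function $F(z)=Xe^{-zA}\theta_2^0$ is holomorphic for $\operatorname{Re}z>0$, with values in $L^2(B)$. Its norm is at most $C(\operatorname{Re}z)^{-1/2}H$.

On $B\times(t/2,t)$ we have $F=-(\partial_t-\Delta)\theta_1$. There $F$ is bounded by $Ct^{-C}O$ in $H^{-2}$, and by $Ct^{-C}H$ in $H^4$. Interpolating to $H^1$ gives
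\[
\sup_{t/2\le s\le t}\|F(s)\|_{L^2(B)}\le Ct^{-C}(OH)^{1/2}.
\]
Apply the two-constants theorem in the disc $|z-t|<3t/4$, and then Cauchy's inequalities on the circle $|z-t|=t/2$. For some fixed $\vartheta\in(0,1)$ and all $j\ge0$, we get
\begin{equation}\label{cauchy}
\|XA^j\theta_2(t)\|_{L^2(B)}\le C\,j!\,(2/t)^j\,t^{-C}O^\vartheta H^{1-\vartheta}.
\end{equation}

\smallskip
\textbf{Step 2.}
Take $\lambda=(8/t)^6$, so that $\sigma=\sigma(t)=(8/t)^5$ and $\lambda t=8\sigma$. Write $\theta_2(t)=u+u'$, with $u\in E_\lambda$ and $u'\perp E_\lambda$. For $j\le2\sigma$ we have $j!\,(2/(\lambda t))^j\le1$. Also $\|u'\|\le e^{-8\sigma}H$, and
\[
\lambda^{-j}\|XA^ju'\|\le CH\sup_{\mu\ge\lambda}(\mu/\lambda)^j\mu^{1/2}e^{-\mu t}=CH\lambda^{1/2}e^{-8\sigma}.
\]
Lemma \ref{l:lin} and \eqref{cauchy} give
\[
\|\theta_2(t)\|\le2\|\Pi\theta_2^0\|+e^{4\sigma}O^\vartheta H^{1-\vartheta}+e^{-4\sigma}H .
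\]
By Young's inequality, there is $b>0$ such that, for all small $t$,
\begin{equation}\label{onestep}
\|\theta_2(t)\|\le e^{b\sigma(t)}\big(O_t(\theta)+\|\Pi\theta_2^0\|\big)+e^{-\sigma(t)}\|\theta^0_2\| .
\end{equation}

\smallskip
\textbf{Step 3.}
Define $r\in(0,1)$ by $r^{-5}=1+1/(b+1)$. Put $t_n=r^nt$ and $\sigma_n=\sigma(t_n-t_{n+1})$. Then
\[
\sigma_0+\dots+\sigma_{n-1}=(b+1)(\sigma_n-\sigma_0).
\]
Apply \eqref{onestep} on each interval $(t_{n+1},t_n)$ and iterate. Since $\|\theta_2\|$ and $\|\Pi\theta_2\|$ are nonincreasing, we obtain
\begin{equation}\label{second}
\|\theta_2(t)\|\le\Big(\sum_{n\ge0}e^{(b+1)\sigma_0-\sigma_n}\Big)\big(O_t(\theta)+\|\Pi\theta_2^0\|\big),
\end{equation}
and the series converges.

Finally, for $t/2\le s\le t$, Duhamel's formula gives
\[
\|\theta_1(s)-e^{-(s-t/2)A}\theta_1(t/2)\|\le C\|\theta_2(t/2)\|.
\]
By \eqref{scal}, $\|\theta_1(t)\|\le C_t(O+\|\theta_2(t/2)\|)$. We conclude with \eqref{second} at time $t/2$.
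\end{proof}

\subsection{The unobservable space}

By \eqref{relaxed}, the map $\theta^0\mapsto\Pi\theta^0_2$ is injective on $\cN$. So $\cN$ is finite dimensional, and it is invariant under the semigroup. For $\theta^0\in\cN$, the function $u=\theta_2^0$ is therefore a finite sum of eigenfunctions. Moreover $Xe^{-tA}u=0$ in $\omega$ for all $t$, so every element of $\I$ annihilates $u$ on $B$.

Let $x_B$ be the centre of $B$, and suppose that $(Zu)(x_B)=0$. By \eqref{conn}, $Zu$ solves $\partial_i(Zu)=\Gamma_iZu$, so $Zu=0$ in $B$. The second relation of \eqref{conn} then gives $Z\Delta^ju=0$ for all $j$. By \eqref{dec}, $Q(\cdot,\Delta^ju)=0$ in $B$ for all $j$, and Proposition \ref{p:nonlin} yields $u=0$. Then $\theta_1^0=0$ by \eqref{scal}.

Thus $\theta^0\mapsto(Z\theta^0_2)(x_B)$ embeds $\cN$ in $\R^d$. This proves item (1).

\subsection{Conclusion}

We remove the last term of \eqref{relaxed} by a compactness--uniqueness argument; see \cite{Oli2} for this method in the setting of null controllability. Let $V=\{\Pi\theta_2^0:\theta^0\in\cN\}$. We claim that
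\begin{equation}\label{cu}
\|\Pi\theta_2^0\|\le C\,O_T(\theta)\quad\text{whenever }\Pi\theta_2^0\perp V .
\end{equation}
Otherwise there are solutions $\theta^n$ such that $O_T(\theta^n)\to0$ and $\Pi\theta_2^n(0)$ converges to a unit vector $\zeta\perp V$. By \eqref{relaxed} applied to differences, $\theta^n(t)$ converges for each $t\in(0,T]$. The limit $\theta$ solves the equations in \eqref{adj} for $t>0$, and $\theta_1=0$ in $\omega\times(0,T)$. Hence $\theta(t)\in\cN$ for $0<t<T$, and $e^{-tA}\zeta=\Pi\theta_2(t)\in V$. Letting $t\to0$ gives $\zeta\in V$, a contradiction.

Every solution splits as $\theta=\theta'+\theta''$, with $\theta''(0)\in\cN$ and $\Pi\theta_2'(0)\perp V$. If $y^0\perp\cN$, then \eqref{relaxed} and \eqref{cu} give
\[
|\langle y^0,\theta(T)\rangle|=|\langle y^0,\theta'(T)\rangle|\le C\|y^0\|\,O_T(\theta')=C\|y^0\|\,O_T(\theta).
\]
This is \eqref{dual}. Conversely, \eqref{dual} implies $y^0\perp\cN$, because the semigroup maps the finite dimensional space $\cN$ onto itself. This proves item (2).

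Both controllability properties are now equivalent to $\cN=\{0\}$. A nonzero solution of \eqref{FH} lies in $\cN$. Conversely, the generator of \eqref{adj} is triangular and has only real eigenvalues. If $\cN\neq\{0\}$, it therefore contains a real eigenvector, that is, a nonzero solution of \eqref{FH}. This proves item (3). \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\theta$ solve \eqref{FH}. Multiplying the first equation by $\theta_2$ gives
\[
0=\int_\Omega\theta_2X\theta_2=\int_\Omega\big(q-\tfrac12\Div p\big)\theta_2^2 .
\]
So $\theta_2=0$, and then $\theta_1=0$ by analyticity. The last assertion holds because eigenfunctions are nonzero almost everywhere.
\end{proof}

\section{Proof of Theorem \ref{neg}}\label{s:neg}

\emph{Item (1).} Let $p$ generate the rotations and let $q=0$, so that $X=-p\cdot\nabla$. The heat semigroup preserves invariant functions. Hence $(0,u)\in\cN$ for every invariant $u\in L^2(\Omega)$, and these functions form an infinite dimensional space.

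\smallskip
\emph{Item (2).} Take any smooth germ of the form
\[
x_N=G\Big(\sqrt{x_1^2+x_2^2},x_3,\dots,x_{N-1}\Big)\quad\text{at }x'=(1,0,\dots,0).
\]
It is part of the boundary of a smooth bounded domain that is invariant under the rotations of the $(x_1,x_2)$-plane. By item (1), its $k$-jet must lie in $Y_k$. This jet depends linearly and injectively on the $\binom{k+N-2}{N-2}-1$ derivatives of $G$ of orders $1$ to $k$, which are arbitrary.

\smallskip
\emph{Item (3).} On radial functions a rotation field is inactive, so the mechanism of \cite{ABGT} becomes available. Let $\Omega$ be the unit ball, $\omega=\{1/2<|x|<1\}$ and $p=(-x_2,x_1,0,\dots,0)$. We take $q=q(|x|)$, extended by zero, in the Banach space
\[
\mathcal Q=\Big\{q\in L^\infty(1/4,1/2):\ \int q(r)\,dr=0\Big\}.
\]
Then \eqref{H} holds. Use the orthonormal eigenfunctions $R_{l,n}(r)\mathcal Y(x/r)$, where $\mathcal Y$ runs through an orthonormal basis of spherical harmonics of degree $l$. Put
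\[
I_{l,n}(q)=\int q\,R_{l,n}^2\,r^{N-1}dr.
\]
For $l=0$, write $\varphi_n$, $\mu_n$ and $I_n$ for the eigenfunction, the eigenvalue and the integral.

No function $r^{N-1}R_{l,n}^2$ is constant on $(1/4,1/2)$, so each $I_{l,n}$ is a nonzero functional on $\mathcal Q$. The asymptotics of Bessel functions give, uniformly on $[1/4,1/2]$,
\[
r^{N-1}R_{0,n}^2=1+\cos(2\sqrt{\mu_n}\,r-c_N)+o(1).
\]
Thus $I_n(q)\to0$ for each $q\in\mathcal Q$, while the norms of the functionals $I_n$ are bounded below. It follows that, for every $n_0$, the open set
\[
\{q\in\mathcal Q:\ |I_n(q)|<e^{-\mu_n^2}\text{ for some }n\ge n_0\}
\]
is dense. By Baire's theorem we can fix $q$ such that all the $I_{l,n}(q)$ are nonzero and $|I_n(q)|<e^{-\mu_n^2}$ for infinitely many $n$.

Let $\theta$ solve \eqref{FH}. Then $p\cdot\nabla\theta_2=0$ in $\omega$, hence in $\Omega$ by analyticity. The first equation shows that $q\theta_2\perp\ker(A-\mu)$. On this eigenspace, the form $\int q\varphi\varphi'$ is diagonal with nonzero entries $I_{l,n}(q)$. So $\theta_2=0$, and then $\theta_1=0$. By Fattorini's criterion \cite{Fat,Oli}, the absence of nonzero solutions of \eqref{FH} implies approximate controllability.

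Now let $\psi_n$ be a radial solution of $(A-\mu_n)\psi_n=(I_n-q)\varphi_n$, which exists by the Fredholm alternative. Adding a multiple of $\varphi_n$, we arrange that $\partial_\nu\psi_n=0$ on $\partial\Omega$. On $[1/2,1]$, the function $\psi_n$ solves an ordinary differential equation with source $I_n\varphi_n$ and zero Cauchy data at $r=1$. Gronwall's lemma gives $\|\psi_n\|_{L^2(\omega)}\le e^{C\sqrt{\mu_n}}|I_n|$. The function
\[
\theta(t)=e^{-\mu_nt}\big(\psi_n-tI_n\varphi_n,\ \varphi_n\big)
\]
solves \eqref{adj} and satisfies
\[
\|\theta(T)\|\ge e^{-\mu_nT},\qquad O_T(\theta)\le C_Te^{C\sqrt{\mu_n}}|I_n|.
\]
So the observability inequality $\|\theta(T)\|\le C\,O_T(\theta)$ fails for every $T$, and the system is not null controllable at any time. \qed

\section{Comments and open problems}\label{s:open}

Theorems \ref{main} and \ref{neg} determine the order of size of the set of exceptional domains, but they do not identify it. In $\R^3$, do the conclusions of Theorem \ref{main} hold on every smooth domain that is not a body of revolution? The best value of $d_N$ is also unknown.

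Our proof uses that $\theta_2$ solves the free heat equation and that $p,q$ do not depend on time. It therefore does not cover the general system with time-dependent coefficients considered in \cite{Dup,DL2}. Nor does it address boundary controls, or couplings that vanish in $\omega$.

Finally, neither Proposition \ref{p:nonlin} nor Lemma \ref{l:trdeg} depends on the order of the coupling. Order one is used only in the alternative between \eqref{hilb} and Lemma \ref{l:kill}. A substitute for that alternative would extend Lemma \ref{l:lin} to observation operators of any order.

\end{document}
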